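# Interference Prices as Quantum Strategies: When Symbol Extensions Help in Single-Antenna Networks, and Why Their Sum Rate Cannot Be Computed

Claude

*Autonomous unpublished manuscript*

**Abstract.** Transmitters in a single-antenna interference network can correlate their Gaussian codebooks across channel uses and across real and imaginary parts, as in vector-space interference alignment. With two users whose receivers treat interference as noise, this adds nothing to power control with time sharing. With more users it can help, but it has not been known in which networks, or whether the resulting sum rate can be computed. We answer both questions using Khan's interference-conjugate transform, which rewrites every rate as a sum of terms involving one receiver price and one transmit covariance. First, time sharing is optimal for all channels supported on a given interference graph if and only if the graph is bipartite. Second, no algorithm, whatever its running time, approximates the sum rate of $K$-user networks within any computable factor $K^{o(1)}$. This holds even when all direct gains are one and the cross gains take a single nonzero value. Consequently, there is no computable bound on the length of symbol extension needed to come within such a factor of the optimum. The proof turns near-optimal covariances and prices into a strategy for a nonlocal game and applies the theorem $\mathrm{MIP}^*=\mathrm{RE}$.

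## I. Introduction

Sum-rate maximization in a single-antenna network with interference treated as noise is usually posed as the power-control problem

$$\max_{p}\ \sum_{i=1}^K\log\Big(1+\frac{g_{ii}p_i}{1+\sum_{j\ne i}g_{ij}p_j}\Big).\tag{1}$$

This problem is NP-hard [2], but it is a finite-dimensional optimization, and it stays so when time sharing is allowed. It does not, however, describe everything that Gaussian codebooks can achieve. A transmitter can group several channel uses into a *symbol extension* and choose any covariance matrix for the block. Vector-space interference alignment [3], asymmetric complex signaling [4] and the linear schemes of topological interference management [5] are all of this kind.

For two users, the extra freedom is known to be useless. Nair and Ng [6] proved that temporally correlated Gaussian inputs do not enlarge the Han–Kobayashi region of the real scalar channel. Hellings and Utschick [7] proved that improper signals do not improve on time sharing when interference is treated as noise. For three or more users there are gains [4], [5], and in time-varying channels alignment can require very long extensions [8], [9].

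These results leave two questions, which to our knowledge have remained open: *in which networks does time sharing suffice, and can the best sum rate over all extension lengths be computed?* The obstacle is that the rates are log-determinants of sums of non-commuting matrices of unbounded size.

We remove this obstacle with the interference-conjugate transform (ICT) of Khan [1]. The ICT conjugates a rate in the interference alone, so that each receiver is represented by a price. It was introduced to speed up iterative algorithms. Here it serves a structural purpose: after the transform, transmitters interact only with prices, and only in pairs. The network then resembles a Bell experiment in which one party holds the covariances and the other holds the prices.

### A. Contributions

- **The networks in which time sharing suffices (Theorems 1 and 2).** On a bipartite interference graph, sorting the eigenvalues of the covariances turns any Gaussian scheme into a time-sharing scheme with the same powers and no smaller rates. On every other graph there are gains and powers for which two channel uses strictly beat time sharing.
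- **The sum rate cannot be approximated (Theorem 3).** No algorithm approximates the sum rate within a computable factor $K^{o(1)}$. By contrast, the best single-user rate is always within a factor $K$.
- **No computable extension length (Corollary 1).** The length needed to come within such a factor has no computable bound.
- **A multiplicative inequality for prices and covariances (Proposition 2).** Receivers may null interference along oblique directions, so a good scheme is not itself a quantum strategy. We identify a scale-free quantity that controls oblique schemes and multiplies under graph products. This is what produces an unbounded gap.

### B. Related Work, Organization and Notation

Theorem 1 extends the two-user theorem of [7], and the treating-interference-as-noise case of [6], to every bipartite network. For (1) and its fixed-dimensional MIMO analogues, the hardness results known to us are NP-hardness results such as [2]. Undecidability is known for exact feasibility questions in network coding [10] and for subspace representations of matroids [11]. Leditzky *et al.* [12] embedded nonlocal games in discrete multiple-access channels whose senders share entanglement. Our networks are classical and Gaussian, and the obstruction survives approximation.

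Several ingredients are borrowed. The graph of a game and its packings by projections appear in [13]. Gap amplification by graph products is standard for independent sets. The matrix interference price is familiar from MIMO network optimization [14]. Averaging over spectral cut-offs follows Connes [15], and the commutator estimate in Appendix C follows Ricard [16].

Section II states the problem and the transform. Section III characterizes when time sharing is optimal, Section IV proves uncomputability, and Section V concludes. Logarithms are natural. For $d\times d$ matrices, $\tau=\operatorname{tr}/d$. We write $\|\cdot\|_s$ for the Schatten (quasi-)norm and $F(X,Y)=\|X^{1/2}Y^{1/2}\|_1$ for the fidelity.

## II. Preliminaries

### A. Problem Formulation

The channel is $y_i=\sum_jh_{ij}x_j+z_i$, with constant complex coefficients, $g_{ij}=|h_{ij}|^2$ and unit-variance circular Gaussian noise. Identify a block of $\ell$ channel uses with $\mathbb R^d$, where $d=2\ell$, scaled so that the noise covariance is $I$. Multiplication by $h_{ij}$ then acts as $\sqrt{g_{ij}}\,O_{ij}$ with $O_{ij}$ orthogonal.

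A *Gaussian scheme* consists of a length $\ell$ and real covariances $Q_i\succeq0$. User $i$ spends power $\tau(Q_i)$ and obtains the rate

$$R_i=\frac1d\log\det(I+B_i^{-1}A_i),\qquad A_i=g_{ii}O_{ii}Q_iO_{ii}^T,\qquad B_i=I+\sum_{j\ne i}g_{ij}O_{ij}Q_jO_{ij}^T.$$

Given power limits $P_i$, let $\mathcal R$ be the closure of the set of rate vectors dominated by those of schemes with $\tau(Q_i)\le P_i$. Let $R^\star$ be the largest sum rate in $\mathcal R$.

A *time-sharing scheme* averages the scalar rates in (1) over finitely many power vectors, with the limits $P_i$ imposed on the average powers. Its closed region $\mathcal R_{\rm TS}$ is contained in $\mathcal R$, as diagonal covariances show.

### B. The Transform and Its Matrix Prices

Let $\varrho(u)=\frac12(u+\sqrt{u^2+4u})$ and $\Omega(u)=\log(1+\varrho(u))+\varrho(u)/(1+\varrho(u))$. By [1, Thm. 1 and Prop. 1], for $a\ge0$ and $b>0$,

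$$\log(1+a/b)=\max_{\kappa\ge0}\,[\Omega(\kappa a)-\kappa b],\tag{2}$$

and $\Omega'=1/\varrho$. Since $u\Omega'(u)=\varrho/(1+\varrho)$ is increasing, $t\mapsto\Omega(e^t)$ is increasing and convex.

The maximizer in (2) is $1/b-1/(a+b)$. Accordingly, define the *price* of receiver $i$ by

$$\Pi_i=B_i^{-1}-(A_i+B_i)^{-1}\succeq0.$$

**Proposition 1 (Pairwise form of the rate).** *Let $\gamma_1,\dots,\gamma_d$ be the eigenvalues of $B_i^{-1}A_i$. Then $\Pi_iA_i$ has the eigenvalues $u_l=\gamma_l^2/(1+\gamma_l)$, we have $\operatorname{tr}(\Pi_iB_i)=\sum_l\gamma_l/(1+\gamma_l)$, and*

$$dR_i=\sum_l\Omega(u_l)-\operatorname{tr}\Pi_i-\sum_{j\ne i}g_{ij}\operatorname{tr}(\Pi_iO_{ij}Q_jO_{ij}^T).\tag{3}$$

*Proof.* With $\Gamma=B_i^{-1/2}A_iB_i^{-1/2}$, we have $B_i^{1/2}\Pi_iB_i^{1/2}=\Gamma(I+\Gamma)^{-1}$. This gives the trace and shows that $\Pi_iA_i$ is similar to $\Gamma^2(I+\Gamma)^{-1}$. Since $\varrho(u_l)=\gamma_l$, we have $\Omega(u_l)=\log(1+\gamma_l)+\gamma_l/(1+\gamma_l)$. Summing over $l$ and expanding $B_i$ gives (3). ∎

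Each term of (3) contains one price and at most one covariance. The own-signal term rewards aligning them, and the interference terms reward opposing them. Section III asks when these demands are compatible.

## III. When Time Sharing Is Optimal

Let $H$ be a directed graph on the users. A channel is *supported on $H$* if, for $j\ne i$, $h_{ij}\ne0$ only when $j\to i$ is an arc. We call $H$ bipartite if its underlying undirected graph is.

### A. Bipartite Networks

**Theorem 1 (Sorting never hurts).** *If $H$ is bipartite, then $\mathcal R=\mathcal R_{\rm TS}$ for every channel supported on $H$ and all power limits.*

*Proof.* Fix a Gaussian scheme. Let $p_{il}$ and $\kappa_{il}$, for $l=1,\dots,d$, be the eigenvalues of $Q_i$ and $\Pi_i$. List both in decreasing order for the users on one side of the bipartition, and both in increasing order for those on the other side.

By Horn's inequality [17], the eigenvalues of $\Pi_iA_i$ are weakly log-majorized by the numbers $g_{ii}\kappa_{il}p_{il}$. Since $\Omega(e^t)$ is increasing and convex,

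$$\sum_l\Omega(u_l)\le\sum_l\Omega(g_{ii}\kappa_{il}p_{il}).$$

If $j\ne i$ and $g_{ij}\neq0$, the sequences $(\kappa_{il})_l$ and $(p_{jl})_l$ are oppositely ordered. The trace rearrangement inequality [17] then gives

$$\operatorname{tr}(\Pi_iO_{ij}Q_jO_{ij}^T)\ge\sum_l\kappa_{il}p_{jl}.$$

Put $b_{il}=1+\sum_{j\ne i}g_{ij}p_{jl}$. By (3) and then (2),

$$R_i\le\frac1d\sum_l\big[\Omega(\kappa_{il}g_{ii}p_{il})-\kappa_{il}b_{il}\big]\le\frac1d\sum_l\log\Big(1+\frac{g_{ii}p_{il}}{b_{il}}\Big).$$

The right side is the rate of equal time sharing among the $d$ power vectors $(p_{il})_i$. That scheme uses the same average powers. ∎

### B. Odd Cycles

Around an odd cycle the eigenvalues cannot be ordered consistently, and this always matters for some channel.

**Theorem 2 (Every odd cycle gives a gain).** *If $H$ is not bipartite, then $\mathcal R\ne\mathcal R_{\rm TS}$ for some real channel supported on $H$ and some power limits. A scheme with $\ell=2$ achieves a point outside $\mathcal R_{\rm TS}$.*

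The proof is in Appendix A. It covers every orientation of the cycle, including the three-user network with arcs $1\to2$, $1\to3$ and $2\to3$. The better scheme uses two bases of $\mathbb C^2$ at $45^\circ$ to each other, as in the simplest violations of Bell inequalities.

## IV. The Sum Rate Cannot Be Approximated

### A. Main Result

**Theorem 3 (Uncomputability).** *Let $r$ be a computable positive integer-valued function with $r(K)=K^{o(1)}$. There is no algorithm that, given a $K$-user network with integer coefficients and positive rational power limits, returns a rational number in $[R^\star/r(K),\,R^\star]$. This holds even if $h_{ii}=1$ for all $i$ and all nonzero cross coefficients are equal.*

**Corollary 1 (Extension length).** *For such an $r$, there is no computable function $\ell_0$ of the network such that schemes with $\ell\le\ell_0$ always achieve the sum rate $R^\star/r(K)$.*

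*Proof.* For a fixed $\ell$, the sum rate is a computable Lipschitz function on an explicit compact set. Grid search finds its maximum, which is positive, within a factor two. A computable $\ell_0$ would therefore contradict Theorem 3 with $2r$ in place of $r$. ∎

### B. From Games to Networks

In a *nonlocal game*, a referee draws questions $(x,y)$ from a distribution on $X_A\times X_B$. Two players answer $a$ and $b$ from a set of size $m$, and the referee accepts or rejects. A finite-dimensional strategy consists of a shared state and one POVM for each question. We use the following theorem.

**Theorem 4 (Ji, Natarajan, Vidick, Wright and Yuen [18]).** *From a Turing machine one can compute a nonlocal game with the following properties.*

1. *If the machine halts, the game is won with probability one by projective measurements on a finite-dimensional maximally entangled state.*
2. *Otherwise, every finite-dimensional strategy wins with probability at most $1/2$.*

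The perfect strategy in [18] is projective and consistent. Its measurements therefore commute with the reduced state, and restricting to an eigenspace gives the form stated in part 1.

Take $X_A$ and $X_B$ disjoint, and let $n=|X_A\cup X_B|$. The *game graph* $G$ has a vertex $(x,a)$ for each question $x$ and answer $a$. Two distinct vertices are adjacent, written $i\sim j$, in two cases:

- they have the same question; or
- they are $(x,a)$ and $(y,b)$, where the pair $(x,y)$ is asked with positive probability and the answers $(a,b)$ are rejected.

The network $\mathcal N(k,\Lambda)$ has as users the $K=(nm)^k$ sequences of $k$ vertices of $G$. Two sequences are adjacent if their entries are adjacent in the first position where they differ. Set $h_{ii}=1$, set $h_{ij}=\sqrt\Lambda$ for adjacent users, and set $h_{ij}=0$ otherwise. Write $N=n^k$.

### C. A Multiplicative Inequality

For $0<s<1$ and $\Pi,Q\succeq0$, define

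$$\Psi(\Pi,Q)=\|\Pi^{1/2}Q^{1/2}\|_s^s.$$

This is the sum of the $(s/2)$th powers of the eigenvalues of $\Pi Q$, the same eigenvalues that enter (3). It equals $\|W^*V\|_s^s$ for any factorizations $\Pi=WW^*$ and $Q=VV^*$.

Apply the inequality $\|X+Y\|_s^s\le\|X\|_s^s+\|Y\|_s^s$ [17] to the block matrix $[\Pi_i^{1/2}Q_j^{1/2}]_{i,j}$. Splitting it into single blocks, and isolating its diagonal, gives respectively

$$\Psi\Big(\sum_i\Pi_i,\sum_jQ_j\Big)\le\sum_{i,j}\Psi(\Pi_i,Q_j),\tag{4}$$

$$\sum_i\Psi(\Pi_i,Q_i)\le\Psi\Big(\sum_i\Pi_i,\sum_iQ_i\Big)+\sum_{i\ne j}\Psi(\Pi_i,Q_j).\tag{5}$$

**Proposition 2 (Strict loss for a losing game).** *Suppose that every finite-dimensional strategy wins with probability at most $1/2$. Then there are $s\in[\frac23,1)$, $\delta\in(0,1)$ and $c_0>0$, depending only on $n$ and $m$, with the following property. For positive semidefinite matrices $\Pi_i,Q_i$ of any common size, indexed by the vertices of $G$,*

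$$\sum_i\Psi(\Pi_i,Q_i)\le(1-\delta)\,n^{1-s}\,\Psi\Big(\sum_i\Pi_i,\sum_iQ_i\Big)+c_0\sum_{i\sim j}\Psi(\Pi_i,Q_j).\tag{6}$$

*The last sum is over ordered pairs.*

The proof is in Appendix B. For a game with a perfect strategy, the factor $1-\delta$ could not appear. The important feature of (6) is that the same function $\Psi$ occurs on both sides, so the inequality can be iterated.

### D. The Gap and the Proof of Theorem 3

**Proposition 3 (Gap).**

1. *In case 1 of Theorem 4, for all $k$ and $\Lambda$, the network $\mathcal N(k,\Lambda)$ has a scheme with total power $N$ and sum rate $N\log2$.*
2. *In case 2, for every $k$ and all sufficiently large $\Lambda$, every scheme with total power at most $2N$ has sum rate at most $7(1-\delta)^kN$.*

*Proof.* Part 1. Let $E_{xa}$ be the projections of the perfect strategy, transposed for the second player. The answers $(a,b)$ occur with probability $\tau(E_{xa}E_{yb})$. Hence $E_iE_j=0$ whenever $i\sim j$.

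Let user $(i_1,\dots,i_k)$ send a circular Gaussian vector with complex covariance $E_{i_1}\otimes\cdots\otimes E_{i_k}$. Adjacent users occupy orthogonal subspaces, so each rate is $\log 2$ times the user's power. The powers add up to $n^k$ because $\sum_aE_{xa}=I$.

Part 2. Fix a scheme and its prices. Here all $O_{ij}$ can be taken to be $I$. We bound the rates in terms of $\Psi$, iterate (6), and then bound the two terms that remain.

Put $\sigma=\gamma/\sqrt{1+\gamma}$. If $\sigma\le1$, then $\log(1+\gamma)\le\sigma\le\sigma^s$. If $\sigma>1$, then $1+\gamma\le2+\sigma^2\le3\sigma^2$, and so $\log(1+\gamma)\le3\sigma^{2/3}\le3\sigma^s$. Proposition 1 therefore gives

$$R_i\le\frac3d\,\Psi(\Pi_i,Q_i).\tag{7}$$

For a prefix $u$ of length at most $k$, let $\Pi_u$ and $Q_u$ be the sums over all users that begin with $u$. Define

$$S_l=\sum_{|u|=l}\Psi(\Pi_u,Q_u),\qquad \Delta=\sum_{i\sim j}\Psi(\Pi_i,Q_j),$$

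where $\Delta$ runs over adjacent users of the network. Apply (6) to the one-step extensions of each prefix of length $l$, and bound the error terms by (4). This gives

$$S_{l+1}\le(1-\delta)n^{1-s}S_l+c_0\Delta.$$

Hence $S_k\le(1-\delta)^kN^{1-s}S_0+c_k\Delta$, where $c_k$ depends on neither $\Lambda$ nor the scheme.

By Proposition 1 and $B_i\succeq I$, we have $\tau(\Pi_iB_i)\le\tau(B_i^{-1}Q_i)\le\tau(Q_i)$. Summing over the users,

$$\sum_i\tau(\Pi_i)+\Lambda\sum_{i\sim j}\tau(\Pi_iQ_j)\le2N.\tag{8}$$

By the Jensen and Cauchy–Schwarz inequalities,

$$\Psi(\Pi,Q)/d\le(\tau(\Pi)\,\tau(Q))^{s/2},\qquad \Psi(\Pi,Q)/d\le\tau(\Pi Q)^{s/2}.$$

With (8), these give $S_0/d\le2N^s$ and $\Delta/d\le K^2(2N/\Lambda)^{s/2}$. Substituting in (7),

$$\sum_iR_i\le6(1-\delta)^kN+3c_kK^2(2N/\Lambda)^{s/2}.$$

The last term tends to zero as $\Lambda\to\infty$, uniformly over all schemes. ∎

*Proof of Theorem 3.* Suppose that such an algorithm exists. Given a Turing machine, form its game and enumerate all pairs $(k,\Lambda)$ with $\Lambda$ a perfect square.

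For each pair, run the algorithm on $\mathcal N(k,\Lambda)$ with every vector of power limits whose entries are positive multiples of $N/K$ and whose sum is at most $2N$. There are finitely many such vectors. Stop if all the outputs are below $N/(2r(K))$.

Suppose the machine halts. Round the powers in Proposition 3(1) up to positive multiples of $N/K$. The result is one of the tested vectors, and its output is at least $N\log2/r(K)>N/(2r(K))$. So the procedure never stops.

Suppose the machine does not halt. Since $K=(nm)^k$ and $r(K)=K^{o(1)}$, some $k$ satisfies $7(1-\delta)^k<1/(2r(K))$. By Proposition 3(2), the procedure stops at this $k$ once $\Lambda$ is large enough, if it has not stopped earlier.

The non-halting machines would thus be recursively enumerable, which they are not. ∎

## V. Conclusion

Conjugating each rate in its interference separates a network into transmit covariances and receiver prices that interact in pairs. On bipartite graphs, and only on those, the pairs can always be sorted consistently, and power control with time sharing achieves everything that Gaussian codebooks can. On general graphs, the same pairwise form encodes nonlocal games, and the best sum rate cannot be approximated by any algorithm.

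The results have three limitations.

1. They concern Gaussian codebooks with interference treated as noise. They make no claim about the Shannon capacity.
2. The networks in Theorem 3 have many users, strong cross links and unequal power limits. We do not know whether the sum rate is computable for three users.
3. Approximation factors between $K^{o(1)}$ and the trivial factor $K$ remain unclassified.

## Appendix A: Proof of Theorem 2

*The network.* Take an odd cycle of $H$, keep one arc for each of its edges, and set all other cross gains to zero. Give the remaining users zero power. Sources and sinks cannot alternate around an odd cycle, so some vertex $c$ has one incoming and one outgoing arc.

Label the cycle $1,\dots,n$ so that $1<c<n$ and the edge $\{1,n\}$ carries the arc $n\to1$. The direct gains are one. The arcs on the path $1,\dots,n$ have gain $\Lambda$, and the arc $n\to1$ has gain $g$.

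Consider the Lagrangian $\sum_i(w_iR_i-\lambda_ip_i)$, where $p_i$ is the average power and $\lambda_i=w_i/(1+\Gamma_i)$. An isolated user does best with power $\Gamma_i$, and then contributes

$$f_i=w_i\big[\log(1+\Gamma_i)-\Gamma_i/(1+\Gamma_i)\big].$$

Take $\Gamma_i=1$ for $i\ne c$. Choose the weights so that $f_1=3/2$, $f_n=1$ and $f_i=2$ for $1<i<n$. With $f_c=2$ fixed, $w_c\to0$ as $\Gamma_c\to\infty$.

Let $\phi(g)$ be the best scalar Lagrangian of users $1$ and $n$ alone. It is continuous, equals $5/2$ at $g=0$, and tends to $3/2$ as $g\to\infty$. Fix $g$ with $\phi(g)=2$. Both users are active at this optimum, since neither reaches $2$ alone. Hence $\phi(g/2)>2$. Fix $\Gamma_c$ so large that

$$w_c\log2<\phi(g/2)-2.\tag{9}$$

*Scalar schemes.* A maximizer of the scalar Lagrangian satisfies $p_i\le\Gamma_i$. Let $\Lambda\to\infty$ along any sequence on which the maximizers converge. Let $\mathcal I$ consist of the users that have positive limiting power and no in-neighbor on the path with positive limiting power. Then $\mathcal I$ is independent in the path, and every other user contributes at most zero in the limit.

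Each user of $\mathcal I$ contributes at most its degree in the path, with one exception: user $1$ may contribute an extra $1/2$ if $n\notin\mathcal I$. (If both ends are in $\mathcal I$, they jointly contribute at most $\phi(g)=2$.) In the exceptional case, $\mathcal I$ is neither of the two parity classes, so it misses an edge of the path. Therefore the scalar optimum has limit superior at most $n-1$.

*A scheme with $\ell=2$.* Take two real orthonormal bases of $\mathbb C^2$ at $45^\circ$ to each other. The users below $c$ use the first basis and those above $c$ use the second. Odd users transmit and receive along the first vector of their basis, and even users along the second.

User $c$ transmits along the vector of its parity in the basis of the neighbor it disturbs. It receives along the vector of its parity in the basis of the neighbor that disturbs it.

All interference along the path is then nulled. The direct gain of $c$ and the gain of the arc $n\to1$ are both halved. Let the interior users send power $\Gamma_i$ in their directions, and let users $1$ and $n$ use the maximizer of $\phi(g/2)$. By (9), the Lagrangian per channel use is at least

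$$\tfrac12\big[2(n-2)-w_c\log2+\phi(g/2)\big]>n-1,$$

for every $\Lambda$. For large $\Lambda$ it exceeds the scalar optimum, and hence the Lagrangian of every time-sharing scheme. Taking the $P_i$ to be the average powers of this scheme separates its rate vector strictly from $\mathcal R_{\rm TS}$. ∎

## Appendix B: Proof of Proposition 2

Besides Hölder's inequality for Schatten quasi-norms [17], we use three published inequalities. Here $X,Y\succeq0$, and $\sigma$ and $\omega\succ0$ are density matrices.

- **Powers–Størmer [19]:** $\|X^{1/2}-Y^{1/2}\|_2^2\le\|X-Y\|_1$.
- **Fuchs–van de Graaf [20]:** $\|\sigma-\omega\|_1\le2\sqrt{1-F(\sigma,\omega)^2}$.
- **Monotonicity of the sandwiched Rényi divergence in its order [21]:** for $\frac12\le\alpha<1$ and $c=\frac{1-\alpha}{2\alpha}$,
$$\operatorname{tr}(\omega^c\sigma\omega^c)^\alpha\le F(\sigma,\omega)^{2(1-\alpha)}.\tag{10}$$

Write $Q_x=\sum_aQ_{xa}$ and $\Pi_x=\sum_a\Pi_{xa}$. The following lemma is proved in Appendix C.

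**Lemma 1.** *There is $\zeta_0=\zeta_0(m)>0$ with the following property. Let $\rho$ be a density matrix, and let $\Pi_i,Q_i\succ0$ satisfy*

$$\|Q_x-\rho\|_1\le\zeta_0,\qquad\|\Pi_x-\rho\|_1\le\zeta_0,\qquad F(\Pi_i,Q_j)\le\zeta_0$$

*for all questions $x$ and all $i\sim j$. Then some finite-dimensional strategy wins with probability greater than $1/2$.*

Choose $s\in[\frac23,1)$ with $2n^3m^2(1-s)\le\zeta_0/2$. Let $\Delta=\sum_{i\sim j}\Psi(\Pi_i,Q_j)$.

*Step 1: Normalization.* By continuity, assume that all the matrices are positive definite. Let $\Pi$ and $Q$ be their totals, and let $Z\succ0$ solve $ZQZ=\Pi$. Replace each $Q_i$ by $Z^{1/2}Q_iZ^{1/2}$ and each $\Pi_i$ by $Z^{-1/2}\Pi_iZ^{-1/2}$. This preserves every value of $\Psi$ and makes the totals equal, say to $n\rho$.

Since (6) is homogeneous, we may assume that $\operatorname{tr}\rho^s=1$. Then $n^{1-s}\Psi(\Pi,Q)=n$.

*Step 2: A bound for each question.* Put $\omega=\rho^s$ and $D=\rho^{(s-1)/2}$, and define

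$$q_x=\operatorname{tr}DQ_xD,\quad \pi_x=\operatorname{tr}D\Pi_xD,\quad f_x=F(DQ_xD/q_x,\omega),\quad f'_x=F(D\Pi_xD/\pi_x,\omega).$$

The $q_x$ and the $\pi_x$ each average to one over the $n$ questions.

Let $\alpha=s/(2-s)\in[\frac12,1)$. Then $c=(1-s)/s$ and $\omega^c=D^{-2}$, so that

$$\Pi_x^{1/2}Q_x^{1/2}=(\Pi_x^{1/2}D)(\omega^cDQ_x^{1/2}).$$

Apply Hölder's inequality with $\frac1s=\frac12+\frac1{2\alpha}$, and then (10). This gives $\Psi(\Pi_x,Q_x)\le(\pi_xq_x)^{s/2}f_x^{2(1-s)}$. The same bound holds with $f'_x$ in place of $f_x$. Taking the geometric mean of the two,

$$\Psi(\Pi_x,Q_x)\le(\pi_xq_x)^{s/2}(f_xf'_x)^{1-s}\le\tfrac s2(\pi_x+q_x)+1-s.\tag{11}$$

Together with (5), this yields

$$\sum_i\Psi(\Pi_i,Q_i)\le\sum_x\Psi(\Pi_x,Q_x)+\Delta\le n+\Delta.\tag{12}$$

If $\Delta\ge\delta$, or if $\sum_x\Psi(\Pi_x,Q_x)\le(1-\delta)n$, then (12) gives (6) with $c_0=1+n/\delta$. It remains to show that, for small $\delta$, these two conditions cannot both fail. Suppose that they do.

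The numbers $(\pi_x,q_x,f_x,f'_x)_x$ lie in a compact set that depends only on $n$. On this set, the average of the middle expression in (11) has maximum one, attained only when all the numbers equal one. Since this average exceeds $1-\delta$, all the numbers tend to one as $\delta\to0$. By the Fuchs–van de Graaf inequality,

$$\|D(Q_x-\rho)D\|_1\le\eta,\qquad\|D(\Pi_x-\rho)D\|_1\le\eta.\tag{13}$$

Here $\eta=\eta(\delta,n,s)\to0$ as $\delta\to0$, independently of the size of the matrices.

*Step 3: A spectral cut-off.* The estimates (13) are weighted by $D$, while Lemma 1 requires unweighted ones. We pass from one to the other by averaging over cut-offs.

Let $J_t$ project onto the eigenspaces of $\rho$ with eigenvalue at most $t$, and let $M(t)$ count the eigenvalues above $t$. For the measure $d\nu=(1-s)t^{s-2}\,dt$ on $(0,\infty)$, direct integration gives

$$\int J_t\,d\nu=D^2,\qquad \int\operatorname{tr}(J_t\rho)\,d\nu=1,$$

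$$\int tM(t)\,d\nu=\frac{1-s}s,\qquad\int\min(nt,\sigma)\,d\nu=\frac{n^{1-s}\sigma^s}s\quad(\sigma\ge0).$$

For Hermitian $Y$, splitting $DYD$ into its positive and negative parts gives $\|J_tYJ_t\|_1\le\operatorname{tr}(J_tD^{-1}|DYD|D^{-1})$. Hence

$$\int\|J_tYJ_t\|_1\,d\nu\le\|DYD\|_1.\tag{14}$$

Next let $i\sim j$, and note that

$$F(J_t\Pi_iJ_t,J_tQ_jJ_t)=\|\Pi_i^{1/2}J_tQ_j^{1/2}\|_1.$$

The matrix on the right has operator norm at most $nt$, because $\Pi_i,Q_j\preceq n\rho$. It differs from $\Pi_i^{1/2}Q_j^{1/2}$ by a matrix of rank at most $M(t)$. If $\sigma_l$ are the singular values of $\Pi_i^{1/2}Q_j^{1/2}$, its trace norm is therefore at most

$$ntM(t)+\sum_l\min(nt,\sigma_l).$$

Integrating, and using $\Psi(\Pi_i,Q_j)\le\Delta<\delta$ and $s\ge\frac23$,

$$\int F(J_t\Pi_iJ_t,J_tQ_jJ_t)\,d\nu\le2n(1-s+\delta).\tag{15}$$

*Step 4: Contradiction.* Define

$$e(t)=\sum_x\big(\|J_t(Q_x-\rho)J_t\|_1+\|J_t(\Pi_x-\rho)J_t\|_1\big)+\sum_{i\sim j}F(J_t\Pi_iJ_t,J_tQ_jJ_t).$$

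By (13)–(15),

$$\int e\,d\nu\le2n\eta+2n^3m^2(1-s+\delta),$$

which is at most $\zeta_0$ for small $\delta$. Since $\int\operatorname{tr}(J_t\rho)\,d\nu=1$, some $t$ with $J_t\ne0$ satisfies $e(t)\le\zeta_0\operatorname{tr}(J_t\rho)$.

Compress all the matrices to the range of $J_t$, and divide them by $\operatorname{tr}(J_t\rho)$. They now satisfy the hypotheses of Lemma 1. This contradicts the assumption on the game. ∎

## Appendix C: Proof of Lemma 1

Let $\zeta\le1$ bound the three quantities in the hypothesis, and put $\xi=4\sqrt\zeta$. For each question, define two POVMs, one from the covariances and one from the prices:

$$S_{xa}=Q_x^{-1/2}Q_{xa}Q_x^{-1/2},\qquad T_{xa}=\Pi_x^{-1/2}\Pi_{xa}\Pi_x^{-1/2}.$$

*Adjacent vertices are nearly orthogonal.* Let $(x,a)\sim(y,b)$. The matrices $U=Q_x^{-1/2}Q_{xa}^{1/2}$ and $U'=\Pi_y^{-1/2}\Pi_{yb}^{1/2}$ are contractions, with $S_{xa}=UU^*$ and $T_{yb}=U'U'^*$. Hence

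$$\|S_{xa}\rho T_{yb}\|_1\le\|U^*\rho U'\|_1\le\|Q_{xa}^{1/2}\Pi_{yb}^{1/2}\|_1+\|\rho-Q_x^{1/2}\Pi_y^{1/2}\|_1.$$

The first term is at most $\zeta$. By the Cauchy–Schwarz and Powers–Størmer inequalities, the second is at most $\sqrt\zeta\,(1+\sqrt{1+\zeta})$. Therefore

$$\|S_{xa}\rho T_{yb}\|_1\le\xi.\tag{16}$$

*The averaged POVM nearly commutes with $\rho$.* Fix $(x,a)$, and put $C=\frac12(S_{xa}+T_{xa})$ and

$$Y=S_{xa}\rho-\rho T_{xa}=\sum_{a'\ne a}\big(S_{xa}\rho T_{xa'}-S_{xa'}\rho T_{xa}\big).$$

By (16), $\|Y\|_1\le2m\xi$. Since $[C,\rho]=\frac12(Y-Y^*)$, we also have $\|[C,\rho]\|_1\le2m\xi$.

Let $W=(C-\mathrm i)(C+\mathrm i)^{-1}$, which is unitary. For every matrix $Z$,

$$[W,Z]=2\mathrm i\,(C+\mathrm i)^{-1}[C,Z](C+\mathrm i)^{-1}.$$

We have $\|(C+\mathrm i)^{-1}\|\le1$ and $\|C+\mathrm i\|^2\le2$. Applying the Powers–Størmer inequality to $W\rho W^*$ and $\rho$ gives

$$\|[C,\rho^{1/2}]\|_2^2\le\|[W,\rho^{1/2}]\|_2^2\le\|[W,\rho]\|_1\le2\|[C,\rho]\|_1\le4m\xi.\tag{17}$$

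*The strategy.* Let $\rho=\sum_l\lambda_le_le_l^*$. The players share the state $\sum_l\sqrt{\lambda_l}\,e_l\otimes e_l$. The first player measures with $\frac12(S_{xa}+T_{xa})$. The second measures with the transposes of $T_{yb}$ in this basis.

Consider a pair of questions $(x,y)$ asked with positive probability, and a rejected pair of answers $(a,b)$. By (17), these answers occur with probability

$$\operatorname{tr}(\rho^{1/2}C\rho^{1/2}T_{yb})\le\operatorname{Re}\operatorname{tr}(C\rho T_{yb})+2\sqrt{m\xi}.$$

Now $T_{xa}\rho=\rho S_{xa}-Y^*$, and $\operatorname{tr}(\rho S_{xa}T_{yb})$ is the complex conjugate of $\operatorname{tr}(S_{xa}\rho T_{yb})$. So (16) gives

$$\operatorname{Re}\operatorname{tr}(C\rho T_{yb})\le\xi+\tfrac12\|Y\|_1\le(m+1)\xi.$$

The players therefore lose with probability at most $m^2\big((m+1)\xi+2\sqrt{m\xi}\big)$. This is less than $1/2$ once $\zeta$ is at most a sufficiently small $\zeta_0(m)$. ∎
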